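\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F_{\mathcal T}}
\newcommand{\G}{\mathcal G_{\mathcal T}}

\begin{document}

\title{Synthesizing Computable Functions\\ by Growing Forests of Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A specification over infinite words says which outputs are acceptable for each input, and synthesis asks for a program that selects one of them. Filiot and Winter proved that the existence of such a program is \textsc{ExpTime}-complete for deterministic rational specifications, and that the program can always be a deterministic two-way transducer.

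We give a simpler proof, by a direct reduction to Church's synthesis problem. Instead of waiting for more input, Eve grows a forest of runs, one level per input letter. She wins if it has a single infinite branch and this branch is accepting. The main step is to show that polynomially many nodes per level are enough.
\end{abstract}

\section{Introduction}

Synthesis turns a description of correct behavior into a program. Here the description is a relation $R$ between infinite words. The program reads an input from the domain of $R$ and must write, piece by piece, an output related to it. In Church's problem~\cite{BL}, one output letter is due after every input letter. A general program may wait, and there need not be any bound on the wait.

\begin{example}\label{ex}
Over $\{a,b,c\}$, map $a^m x\alpha$ to $x^{m+1}\alpha$ for $x\in\{b,c\}$. Nothing can be written before $x$ is read. However, a program can prepare both $b^m$ and $c^m$ as it reads $a^m$, and abandon one of them when it meets $x$.
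\end{example}

Filiot and Winter~\cite{FW} proved that, for deterministic rational relations, it is \textsc{ExpTime}-complete to decide whether a program exists, and that deterministic two-way transducers are as powerful as Turing machines for this task. Their proof uses a game with unbounded delay. Its vertices hold two profiles of pending input blocks and a state of a determinized domain automaton, and a second determinization deals with the winning condition. The two-way transducer is then assembled from the uniformization theorem for rational relations of finite words, a logical characterization of rational functions, the Engelfriet--Hoogeboom theorem and the Hopcroft--Ullman construction.

\subparagraph{Contributions.}
We reprove this result (Theorems~\ref{thm:main} and~\ref{thm:complexity}) for all transducers with the property $\mathcal P$ of~\cite{FW}, and for arbitrary domains. The idea is that Example~\ref{ex} is typical: \emph{waiting can be replaced by keeping polynomially many candidate runs.}

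In the game of Section~\ref{sec:game}, Eve answers each letter at once, with a map from a fixed set $K$ to itself. These maps are the parent pointers of a forest. The game has no delay and no profiles, and the domain needs no separate treatment. The plays that Eve loses are recognized by a B\"uchi automaton with polynomially many states, so the upper bound is an instance of the B\"uchi--Landweber theorem. The two-way transducer just follows the infinite branch, using one elementary procedure twice. Completeness, in Section~\ref{sec:complete}, comes from an explicit rule for discarding runs (Lemma~\ref{lem:thin}). The result of~\cite{FW} on closed domains then takes one pumping argument (Section~\ref{sec:closed}).

\subparagraph{Related work.}
The closest work is~\cite{FW}, and we use none of its results. We do borrow three of its ideas: cutting the input so that each block determines the choices for the previous one, preferring the best priority between two states, and applying the technique of Hopcroft and Ullman~\cite{HU}. Reasoning one block behind, with blocks summarized by states and largest priorities, goes back to work on total domains by Holtmann, Kaiser and Thomas~\cite{HKT} and Klein and Zimmermann~\cite{KZ}. As in~\cite{FW}, the lower bound is derived from~\cite{KZ}.

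Trees of runs with bounded width are familiar from determinization~\cite{MS}, and choosing lexicographically least runs is the device behind the cross-section theorem~\cite{Eil}. Kuperberg and Majumdar~\cite{KM} study a player who maintains a bounded number of runs, without requiring a unique infinite branch. Carton and Dou\'eneau-Tabot~\cite{CD} show that two-way transducers can simulate nondeterministic guesses that leave only one infinite run. Section~\ref{sec:2dft} proves a special case of this directly. To our knowledge, the forest game and its completeness are new.

\section{Preliminaries}

\subparagraph{Words and automata.}
The letters of a word $\alpha$ are $\alpha(0),\alpha(1),\dots$. We write $\alpha[i,j)$ for $\alpha(i)\cdots\alpha(j-1)$ and $\alpha[i,j]$ for $\alpha(i)\cdots\alpha(j)$. A sequence of priorities is \emph{accepting} if its $\limsup$ is even. A B\"uchi automaton with $m$ states can be converted into a deterministic parity automaton with $2^{O(m\log m)}$ states and $O(m)$ priorities~\cite{Pit}.

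\subparagraph{Transducers.}
A \emph{transducer} $\T$ has a finite set $Q$ of states, each with a priority, an initial state $q_0$, and finitely many transitions in $Q\times(\Sigma\cup\{\varepsilon\})\times\Gamma^*\times Q$. We write $p\xrightarrow{u/v}q$ for a finite run with input $u$ and output $v$. The \emph{priority} of such a run is the largest priority of its states. An infinite run from $q_0$ is accepting if its sequence of priorities is. As in~\cite{FW}, accepting runs are assumed to have infinite input and infinite output. These pairs form the relation $R\subseteq\Sigma^\omega\times\Gamma^\omega$ defined by $\T$. Throughout, $n=|Q|$.

An \emph{input state} is one from which some transition reads a letter. The transducer has \emph{property $\mathcal P$} if $q=r$ whenever $p\xrightarrow{u/v}q$ and $p\xrightarrow{u/v'}r$, the states $q,r$ are input states, and $v$ is a prefix of $v'$.

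It is \emph{deterministic rational} (DRAT) if each state has either only transitions $(p,a,\varepsilon,q)$, one for each $a\in\Sigma$, or only transitions $(p,\varepsilon,b,q)$, one for each $b\in\Gamma$. It is \emph{automatic} (AUT) if moreover the two kinds of states alternate. DRAT transducers have property $\mathcal P$. Indeed, by determinism one of the two runs extends the other, and the shorter one cannot be extended, since it has exhausted $u$ and ends in an input state.

A \emph{2DFT} is a deterministic finite-state device that moves in both directions on ${\vdash}\alpha$, where $\vdash$ is an end marker, and prints a finite word at each step. It accepts if it visits all positions and its sequence of priorities is accepting. It defines a function on the words that it accepts. A \emph{1DFT} moves only to the right.

\subparagraph{Games.}
We use the solution of Church's problem in the following standard form. It is obtained by determinizing~\cite{Pit} and solving a parity game~\cite{Zie}.

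\begin{theorem}[B\"uchi and Landweber~\cite{BL}]\label{thm:BL}
Let $\mathcal B$ be a nondeterministic B\"uchi automaton over $\Sigma\times\Lambda$ with $m$ states. In each round Adam picks a letter of $\Sigma$ and then Eve picks a letter of $\Lambda$. Eve wins if the resulting word is not in $L(\mathcal B)$. In time $(2^m|\Sigma||\Lambda|)^{\mathrm{poly}(m)}$ one can decide whether Eve has a winning strategy and, if so, construct one given by a Mealy machine.
\end{theorem}

Here a Mealy machine has a finite state set $M$, an initial state $m_0$, and maps $\delta\colon M\times\Sigma\to M$ and $\mu\colon M\times\Sigma\to\Lambda$. In round $t$ it plays $\mu(m_t,\alpha(t))$ and moves to $m_{t+1}=\delta(m_t,\alpha(t))$.

\subparagraph{Problem statement.}
A partial function $f$ \emph{uniformizes} $R$ if $\dom(f)=\dom(R)$ and its graph is contained in $R$. It is \emph{computable} if some Turing machine, given any $\alpha\in\dom(f)$, writes $f(\alpha)$ on a one-way output tape. It is \emph{continuous} if, for every $\alpha\in\dom(f)$ and every prefix $v$ of $f(\alpha)$, there is $t$ such that $v$ is a prefix of $f(\alpha')$ for all $\alpha'\in\dom(f)$ that begin with $\alpha[0,t)$. Functions defined by 2DFTs are computable, and computable functions are continuous. The \emph{synthesis problem} asks whether $R$ has a computable uniformizer and, if so, for a machine computing one.

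\section{Forest Game}\label{sec:game}

\subparagraph{Forgetting the output.}
Order the priorities from worst to best as $\dots,5,3,1,0,2,4,\dots$. Improving the terms of an accepting sequence keeps it accepting. Indeed, if the $\limsup$ was $e$, then infinitely many new terms are even and at least $e$, and almost all odd new terms are below $e$.

We define an automaton $\A$ over $\Sigma$, with states $Q$, initial state $q_0$, and priorities on its transitions. It has a transition $(p,a,q)$ whenever $\T$ has a run $p\xrightarrow{a/v}q$ for some $v$. Among these runs we fix a \emph{witness} with the best priority. The transition gets this priority, and $w(p,a,q)$ denotes the output of the witness. Witnesses are found in polynomial time by graph search. Runs of $\A$ are sequences of states starting with $q_0$, and for a run $\rho$ on $\alpha$ we let
\[
\out(\alpha,\rho)=w(\rho(0),\alpha(0),\rho(1))\;w(\rho(1),\alpha(1),\rho(2))\cdots.
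\]
If $\rho$ is accepting, its witnesses concatenate to an accepting run of $\T$. Hence $(\alpha,\out(\alpha,\rho))\in R$.

Conversely, let $\pi$ be an accepting run of $\T$ with input $\alpha$. Its \emph{trace} is $q_0p_1p_2\cdots$, where $p_t$ is the state from which $\pi$ reads $\alpha(t)$. The trace is a run of $\A$ on $\alpha$. It is accepting, because each of its transitions has a priority at least as good as that of the corresponding piece of $\pi$. Thus $L(\A)=\dom(R)$.

\subparagraph{The game.}
Let $K=Q\times\{1,\dots,n^3\}$. In round $t=0,1,\dots$ of the \emph{forest game} $\F$, Adam picks a letter $\alpha(t)\in\Sigma$ and Eve picks a map $g_t\colon K\to K$.

A play describes a forest with a copy of $K$ on each level $t\in\mathbb N$. The parent of the node $x$ on level $t+1$ is the node $g_t(x)$ on level $t$. A \emph{branch} is an infinite sequence $x_0x_1\cdots$ with $x_t=g_t(x_{t+1})$ for all $t$. By K\"onig's lemma there is always a branch, and a node that lies on no branch has finitely many descendants.

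Eve wins the play if $\alpha\notin L(\A)$, or if
\begin{quote}
there is exactly one branch, it starts in $(q_0,1)$, and its projection to $Q$ is an accepting run of $\A$ on $\alpha$.
\end{quote}
We apply $w$ to nodes through their projection to $Q$.

\subsection{Complexity Analysis}

\begin{lemma}\label{lem:solve}
In exponential time, one can decide whether Eve wins $\F$ and, if so, construct a winning Mealy machine and a Turing machine computing a uniformizer of $R$.
\end{lemma}

\begin{proof}
Eve loses exactly when $\alpha\in L(\A)$ and either there are two distinct branches, or some branch is not an accepting run from $(q_0,1)$. A B\"uchi automaton over $\Sigma\times K^K$ checks this by guessing a run of $\A$ and one or two branches, node by node. It has polynomially many states and $|K^K|$ is exponential, so Theorem~\ref{thm:BL} gives the first two claims.

The Turing machine runs the Mealy machine and stores the play. Let $\alpha\in L(\A)$, with branch $x_0x_1\cdots$. For each $t$, all nodes of the current level eventually have the same ancestor on level $t+1$, namely $x_{t+1}$. The machine then prints $w(x_t,\alpha(t),x_{t+1})$.
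\end{proof}

\subsection{Following the Branch with a 2DFT}\label{sec:2dft}

The next lemma is the technique of Hopcroft and Ullman~\cite{HU}, stated so that it applies in both directions.

\begin{lemma}\label{lem:walk}
Let the levels of a forest be copies of a finite set, laid out along a tape in either direction. Consider a two-way finite-state device that can read the parent maps adjacent to its current level. Let $x_0x_1\cdots$ be a path from level $0$ such that either
\begin{enumerate}
\item[(i)] the forest is infinite and the path is its only branch, or
\item[(ii)] the forest has a last level, which the device recognizes, and the path ends there in a node $z$ known to the device.
\end{enumerate}
Then the device can go from level $i$, knowing $x_i$, to level $i+1$, knowing $x_{i+1}$.
\end{lemma}

\begin{proof}
The device moves to level $i+1$ and computes the set $Y$ of children of $x_i$. If $|Y|=1$, it is done. Otherwise it moves on, maintaining the partial map $h$ that sends each node of the current level to its ancestor in $Y$, if there is one. It stops when $h$ takes only one value, which must be $x_{i+1}$, or on the last level, where $x_{i+1}=h(z)$. In case~(i) it does stop, because the other nodes of $Y$ have finitely many descendants.

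It remains to find the way back. The current level or the one before it has two nodes with different ancestors in $Y$, and the device can remember such a pair. It walks back from that level, replacing both nodes by their parents, until they coincide. This happens exactly on level $i$. It then steps to level $i+1$.
\end{proof}

In an arbitrary forest, the procedure may run forever, or fail because $Y$ or $h$ is empty. If it does finish, it is on level $i+1$.

\begin{lemma}\label{lem:sound}
If Eve wins $\F$, then $R$ is uniformized by a 2DFT.
\end{lemma}

\begin{proof}
Take a winning Mealy machine. First, a 2DFT can know $m_t$, and hence $g_t$, whenever it is at position $t$. Moving right is immediate. To move left, it applies case~(ii) of Lemma~\ref{lem:walk} to the forest whose levels are the positions $t,t-1,\dots,0$. The nodes are the states in $M$, the parent of $m$ at position $j$ is $\delta(m,\alpha(j))$ at position $j+1$, and the path is $m_t\cdots m_0$.

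So the 2DFT can read Eve's forest. It starts with $x_0=(q_0,1)$. In phase $t$, it applies case~(i) to pass from $x_t$ to $x_{t+1}$, and prints $w(x_t,\alpha(t),x_{t+1})$. If $\alpha\in\dom(R)$, all phases finish and the output is related to $\alpha$ by $R$.

To obtain the exact domain, take a deterministic parity automaton for $L(\A)$ and feed it $\alpha(t)$ at the end of phase $t$. At that moment the 2DFT visits the priority of this automaton plus $2$. All other steps have priority $1$. If the procedure fails or $w$ is undefined, the 2DFT enters a sink of priority $1$. It therefore accepts iff all phases finish and $\alpha\in L(\A)$, that is, iff $\alpha\in\dom(R)$.
\end{proof}

\section{Completeness of the Game}\label{sec:complete}

\subparagraph{Main result.}
We can now state the theorem of Filiot and Winter, with the forest game added to the list. Their own game $\G$ is recalled in Section~\ref{sec:delay} and plays no part in the rest of the proof.

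\begin{theorem}\label{thm:main}
Let $R$ be defined by a transducer $\T$ with property $\mathcal P$, for instance a DRAT transducer. The following are equivalent:
\begin{enumerate}
\item $R$ has a continuous uniformizer.
\item $R$ has a computable uniformizer.
\item $R$ is uniformized by a 2DFT.
\item Eve wins the forest game $\F$.
\item Eve wins the unbounded delay game $\G$.
\end{enumerate}
\end{theorem}

We already have $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$. Section~\ref{sec:strategy} proves $(1)\Rightarrow(4)$, and Section~\ref{sec:delay} proves $(1)\Leftrightarrow(5)$.

\begin{theorem}\label{thm:complexity}
The synthesis problem is \textup{\textsc{ExpTime}}-complete for transducers with property $\mathcal P$, for DRAT and for AUT. It is already hard for automatic relations with total domain.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:solve}.

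Klein and Zimmermann~\cite{KZ} proved the following problem \textsc{ExpTime}-hard: given a deterministic safety automaton for $W\subseteq(\Sigma\times\Gamma)^\omega$, is there a total continuous $\lambda$ with $(\alpha,\lambda(\alpha))\in W$ for all $\alpha$? (They ask whether the output player wins for some delay function, which is the same by compactness~\cite{HKT}.)

To make the domain total, add an input track $\gamma\in\{0,1\}^\omega$ and two output letters $\mathsf{fin}$ and $\mathsf{inf}$. Relate $(\alpha,\gamma)$ to $\beta$ if $(\alpha,\beta)\in W$, or if $\beta(0)$ is a new letter that correctly says whether $\gamma$ has finitely or infinitely many $1$s. This relation is automatic, total and of polynomial size, and every $\lambda$ as above yields a continuous uniformizer. Conversely, a continuous uniformizer $f$ never starts with a new letter. It would have to use the same letter on a neighborhood of the input, and every neighborhood contains tracks $\gamma$ of both kinds. So we can take $\lambda(\alpha)=f(\alpha,0^\omega)$.
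\end{proof}

\subsection{From Continuous Functions to Forests}\label{sec:strategy}

Let $f$ be a continuous uniformizer of $R$. For $\alpha\in L(\A)$, choose an accepting run of $\T$ on $(\alpha,f(\alpha))$ and let $s(\alpha)$ be its trace. This is an accepting run of $\A$ on $\alpha$. The next lemma is our only use of property $\mathcal P$.

\begin{lemma}\label{lem:cont}
The function $s$ is continuous.
\end{lemma}

\begin{proof}
Fix $\alpha$ and $t\geq1$. Let $v$ be the output of the chosen run before it reads $\alpha(t)$, and define $v'$ likewise for $\alpha'\in L(\A)$. If $\alpha'$ is close enough to $\alpha$, then it begins with $\alpha[0,t)$ and $f(\alpha')$ begins with $v$. So $v$ and $v'$ are both prefixes of $f(\alpha')$, and one is a prefix of the other. The states $s(\alpha)(t)$ and $s(\alpha')(t)$ are input states, so they are equal by property $\mathcal P$.
\end{proof}

\subparagraph{Cuts.}
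For $\alpha\in L(\A)$, let $t_0=0$. Let $t_{i+1}$ be the least $t>t_i$ such that all $\alpha'\in L(\A)$ beginning with $\alpha[0,t)$ satisfy $s(\alpha')[0,t_i]=s(\alpha)[0,t_i]$. These \emph{cuts} exist by Lemma~\ref{lem:cont}. By induction on $i$,
\begin{equation}\label{eq:cuts}
\text{$\alpha[0,t)$ determines the cuts up to $t$, and also $s(\alpha)[0,t_i]$ whenever $t_{i+1}\leq t$.}
\end{equation}

\subparagraph{Sketches.}
The cuts divide a run $r$ of $\A$ on $\alpha[0,t)$ into segments $[t_0,t_1],\dots,[t_{j-1},t_j],[t_j,t]$, where $t_j<t\leq t_{j+1}$. The \emph{sketch} of $r$ is the list with one entry per segment, consisting of the largest priority of its transitions and its last state. For $t=0$ the sketch is empty. Fix an order on $Q$. We \emph{keep} $r$ if
\begin{enumerate}
\item[(a)] its sketch agrees with that of $s(\alpha)[0,t]$, except possibly in the last two entries, and
\item[(b)] it is lexicographically least among the runs on $\alpha[0,t)$ with its sketch.
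\end{enumerate}
Let $F_t$ be the set of kept runs on $\alpha[0,t)$.

\begin{lemma}\label{lem:thin}
For every $\alpha\in L(\A)$:
\begin{enumerate}
\item $F_t$ is non-empty, depends only on $\alpha[0,t)$, and has at most $n^3$ runs ending in any given state.
\item Prefixes of kept runs are kept.
\item At most one infinite run has all its prefixes kept, and such a run is accepting.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The least run with the sketch of $s(\alpha)[0,t]$ is kept. Condition~(a) involves $s(\alpha)$ only up to $t_{j-1}$, so $F_t$ depends only on $\alpha[0,t)$ by~\eqref{eq:cuts}. A kept run is determined by the last two entries of its sketch, that is, by two priorities and two states. One of these is its last state, and there are at most $n$ priorities.

2. Let $rq\in F_{t+1}$. Passing from $r$ to $rq$ either updates the last entry of the sketch or appends an entry, so $r$ satisfies~(a). Moreover, the new sketch is determined by the old one and $q$. If a run $r'<r$ had the sketch of $r$, then $r'q$ would be a run with the sketch of $rq$, and $r'q<rq$. So $r$ satisfies~(b).

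3. Let all prefixes of $\rho$ be kept. By~(a) for $\rho[0,t_{i+2}]$, the runs $\rho[0,t_i]$ and $s(\alpha)[0,t_i]$ have the same sketch. By~(b), $\rho[0,t_i]$ is the least run with this sketch. As this holds for all $i$, the run $\rho$ is unique. It has the same largest priority as $s(\alpha)$ between any two consecutive cuts, so it is accepting.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(4)$]
Give the $k$-th run of $F_t$ that ends in $q$, in lexicographic order, the name $(q,k)\in K$. In round $t$, Eve knows $F_t$ and $F_{t+1}$. Her map $g_t$ sends the name of each $rq\in F_{t+1}$ to the name of $r\in F_t$, and sends all other nodes to the name of the least run in $F_t$. If the input so far has no extension in $L(\A)$, she plays arbitrarily.

Let $\alpha\in L(\A)$. All values of $g_t$ are names, so every branch consists of names and starts in $(q_0,1)$. It is thus the sequence of names of the prefixes of an infinite run, all of which are kept. By Lemma~\ref{lem:thin}, the branch is unique and this run is accepting.
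\end{proof}

\subsection{Recovering the Unbounded Delay Game}\label{sec:delay}

The vertices of the game $\G$ of~\cite{FW} store the information needed to enforce the following rules. Adam plays $\alpha$ letter by letter, and after each letter Eve either skips or produces. Suppose she produces after $\tau_1<\tau_2<\cdots$ letters, and put $\tau_{-1}=\tau_0=0$ and $p_0=q_0$. Her $i$-th production is a triple $(p_{i-1},p_i,c_i)$ such that $\T$ has a run of priority $c_i$ from $p_{i-1}$ to $p_i$ with input $\alpha[\tau_{i-2},\tau_{i-1})$. She wins if $\alpha\notin\dom(R)$, or if $c_1c_2\cdots$ is infinite and accepting.

\begin{proof}[Proof of $(1)\Leftrightarrow(5)$]
Given (1), Eve produces at the cuts $t_1,t_2,\dots$, and skips forever once the input has no extension in $L(\A)$. At $t_1$ she plays the triple of the empty run. At $t_i$ with $i\geq2$, she knows $s(\alpha)[t_{i-2},t_{i-1}]$ by~\eqref{eq:cuts}, and plays the triple of the concatenation of its witnesses. She wins because $s(\alpha)$ is accepting.

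Given (5), fix a run of $\T$ for each input block and each triple allowed for it. For $\alpha\in\dom(R)$, the runs selected by a winning strategy concatenate to an accepting run with input $\alpha$. Each of them depends on a finite prefix of $\alpha$, so their output defines a continuous uniformizer.
\end{proof}

\section{Closed Domains}\label{sec:closed}

The forest also explains why, as shown in~\cite{FW}, one-way transducers suffice when the domain is closed under limits.

\begin{corollary}
Let $\T$ have property $\mathcal P$ and let $\dom(R)$ be closed. If $R$ has a computable uniformizer, then it is uniformized by a 1DFT.
\end{corollary}

\begin{proof}
Take a winning Mealy machine for $\F$, let $\ell=n|M||K|^2$, and let $\rho$ be an accepting run of $\A$ on $\alpha$. We claim that all nodes on level $t+\ell$ have the same ancestor on level $t$.

Otherwise, two of them have distinct ancestors on each of the levels $t,\dots,t+\ell$. Two of these levels $i<j$ carry the same pair of ancestors, the same state of $M$ and the same state of $\rho$. Let $u=\alpha[0,i)$ and $v=\alpha[i,j)$. Pumping $\rho$ shows that every $uv^k$ has an extension in $L(\A)$, so $uv^\omega\in L(\A)$ by closedness. On $uv^\omega$, Eve repeats the maps $g_i,\dots,g_{j-1}$ forever, and their composition fixes two distinct nodes. This gives two branches, a contradiction.

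A 1DFT that remembers the last $\ell+1$ rounds can therefore print $w(x_t,\alpha(t),x_{t+1})$ in round $t+\ell$. It checks the domain by running a deterministic parity automaton in parallel.
\end{proof}

\section{Conclusion}

For transducers with property $\mathcal P$, a continuous choice of outputs gives a continuous choice of runs, and this can be carried out without delay by keeping at most $n^4$ runs at a time. Decidability, the exponential upper bound and the shape of the implementations all follow from this fact by classical means. We do not know whether a linear number of runs would be enough.

\end{document}
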